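# On the Largest Running of the Hubble Constant Allowed by Stable Metric $f(R)$ Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

The decrease of the effective Hubble constant $\mathcal H(z)$ in binned Type Ia Supernovae has been modelled in metric $f(R)$ gravity through an additional condition on the Friedmann equation, recently argued to be necessary for a finite, positive scalar mass. Here the problem is treated without specifying the Lagrangian. First, the additional condition is shown to be unnecessary: the fitted power law is reproduced exactly by a one-parameter family of viable models containing only dust.

The largest possible running is then determined. Consider flat solutions with $f_R>0$, $f_{RR}>0$, non-negative curvature decreasing in time, and a given total variation $\epsilon$ of $f_R$. In an explicit range, extending beyond $\epsilon\simeq0.1$, the exact lower envelope of $\mathcal H(z)$ is a single history, that of vacuum metamorphosis. For small $\epsilon$, the largest fractional decrease of $\mathcal H$ is $\frac34(4\Omega_m)^{1/3}\epsilon^{2/3}$. For a large scalar mass $M$ and no dark energy fluid, it is $3\Omega_mH_0^2/M^2$. Both constants are optimal. A variation $\epsilon\le10^{-6}$ limits the decrease to $10^{-4}$, far below the reported trend.

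## 1. Introduction

When Type Ia Supernovae (SNe Ia) are divided into redshift bins, the fitted Hubble constant decreases slowly from one bin to the next (Dainotti et al. 2021, 2025). Schiavone et al. (2023) interpreted this trend within metric $f(R)$ gravity. Montani et al. (2024) closed the cosmological equations with the additional condition $6H\dot\phi=U$, where $\phi=f_R$ and $U$ is its potential. The same prescription remains in use (Fazzari et al. 2026).

Valletta et al. (2025) compared two models with the binned data. The first has $\dot\phi=0$ today and an unphysical scalar mass. The second adopts the additional condition and a dynamical dark energy fluid, and is viable. They concluded that the condition is necessary, and appealed to the chameleon mechanism for consistency with local tests. Montani and Valletta (2026) later argued that, in analytic models, the scalar must be much heavier than the Hubble scale. These works leave open how much running the theory can produce.

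Several general results bear on this question. A family of Lagrangians can be reconstructed from a given expansion history (Song et al. 2007; Pogosian and Silvestri 2008), although the reconstruction can fail (Ceron-Hurtado et al. 2016). Screening restricts the variation of $f_R$ and keeps the expansion near $\Lambda$CDM (Hu and Sawicki 2007; Brax et al. 2008; Wang et al. 2012). These arguments give estimates rather than optimal bounds. A sharp, potential-independent bound for a different theory, coupled quintessence, was obtained by Sapone and Arratia (2026).

The present work establishes three results:

1. The fitted power law has viable realisations without the additional condition and without a dark energy fluid (Theorem 1).
2. For a given variation of $f_R$, one expansion history is the exact lower envelope of all stable ones with monotonic curvature (Theorem 2). This is the main result.
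3. A lower bound on the scalar mass limits the running, with an optimal constant (Theorem 3).

The extremal history is that of vacuum metamorphosis, in which the Ricci scalar freezes at late times (Parker and Raval 2000; Caldwell et al. 2006; Di Valentino et al. 2018; see also Giarè et al. 2026). It was introduced as a quantum effect. Its extremal role in $f(R)$ gravity appears to be new.

Sec. 2 recalls the observed trend and Sec. 3 the field equations. Secs. 4–6 prove the three results in turn, and Sec. 7 draws conclusions.

## 2. The Binned Supernovae Trend

Let $E=H/H_0$, and let $E_\Lambda$ be the same ratio in flat $\Lambda$CDM. The effective running Hubble constant is $\mathcal H=H_0E/E_\Lambda$. The binned Pantheon and Master samples are described by

$$\mathcal H(z)=H_0(1+z)^{-\alpha},\qquad \alpha\sim0.01,\tag{1}$$

with matter parameter near $0.298$ and $0.322$, respectively. Valletta et al. (2025) found that Eq. (1) performs at least as well as their viable model on both samples ($\Delta\mathrm{AIC}=-0.02$ and $-2.18$). It is therefore taken as the reference trend. No data are refitted here, and the numbers obtained below are direct evaluations of the formulae derived.

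## 3. Metric $f(R)$ gravity

### 3.1 Mass of the scalar field

With $\phi=f_R$ and $U=R\phi-f$, the trace of the field equations and the scalar mass are (Sotiriou and Faraoni 2010)

$$3\Box\phi=\kappa T+\phi U_\phi-2U,\qquad u^2=\frac13\left(\frac{f_R}{f_{RR}}-R\right)=\frac13\left(\phi U_{\phi\phi}-U_\phi\right).\tag{2}$$

A solution is called *stable* if $f$ is smooth, with $f_R>0$ and $f_{RR}>0$, over the curvatures it visits. It is called *viable* if also $u^2>0$.

### 3.2 Friedmann equations

The metric is flat FLRW. Times and masses are measured in units with $H_0=1$, and a prime denotes differentiation with respect to $x=1+z$. With $Y=E^2$, $r=R/6$, $\bar U=U/6$ and $\varrho=\kappa\rho/3$,

$$Y(\phi-x\phi')=\varrho+\bar U,\qquad \bar U'=r\phi',\qquad r=2Y-\tfrac12xY'.\tag{3}$$

Eliminating $\bar U$ gives the linear reconstruction equation

$$(x^2E\phi')'=\frac xE\,(Y'\phi-\varrho').\tag{4}$$

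Conversely, suppose that $r'>0$ and that $\phi>0$ solves Eq. (4) with $\phi'>0$. Define $\bar U$ by the first of Eqs. (3); the second then follows. The function $F=r\phi-\bar U$ obeys $F'=\phi r'$. Hence $f=6F$, regarded as a function of $R$, is a Lagrangian for which this is a stable solution. Its scalar mass is

$$u^2=2\left(\frac{\phi r'}{\phi'}-r\right).\tag{5}$$

### 3.3 Admissible solutions

A stable solution on $1\le x\le X$ is called *admissible* if:

- $R\ge0$ and $R'\ge0$;
- $\varrho=\varrho_0+\varrho_{DE}$, where $\varrho_0=mx^3+\Omega_rx^4$ describes dust and radiation, and $\varrho_{DE}'\ge0$.

Here $m>0$, $\Omega_r\ge0$ and $m+\Omega_r<1$. The first requirement concerns $E(z)$ alone. It holds for $\Lambda$CDM and for the reference trend, and it excludes oscillations of the curvature. The second allows any extra fluid obeying the null energy condition, including the best-fit fluids of the viable model of Valletta et al. (2025).

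Admissibility implies $\phi'\ge0$. A common rescaling of $f$ and $\kappa$ has no physical effect, so it is used to impose $\phi\le1$. Define

$$\epsilon=1-\phi|_{x=1},\qquad Y_\Lambda=1+\varrho_0(x)-\varrho_0(1),\qquad \delta=Y_\Lambda-Y.\tag{6}$$

Then $\mathcal H^2/H_0^2=1-\delta/Y_\Lambda$. If $\phi\to1$ at high curvature, $\epsilon$ is the usual $|f_{R0}|$.

Valletta et al. (2025) instead set $\phi=1$ today, so their matter parameter is $\Omega_{m0}=m/(1-\epsilon)$. Building $E_\Lambda$ with that convention multiplies $\mathcal H^2$ by a factor between $1-\epsilon$ and $1$.

## 4. $f(R)$ Gravity from a Prescribed Running

### 4.1 Model Description

In this section the normalisation $\phi=1$ today is used. Let $\varrho$ and $E$ be given, with $r>0$ and $r'>0$. The solutions of Eq. (4) are $\phi_\beta=\phi_*+\beta h$. Here $\phi_*$ has initial data $(\phi,\phi')=(1,0)$ at $x=1$, and $h$ solves the homogeneous equation with data $(0,1)$. By Eq. (5), $\phi_\beta$ is viable if and only if

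$$0<\phi_\beta'<\frac{r'}{r}\,\phi_\beta\tag{7}$$

throughout the redshift range. Both inequalities are affine in $\beta$. On a compact range the viable models therefore form an open interval of $\beta$, possibly empty. The first model of Valletta et al. (2025) has $\beta=0$, which always violates Eq. (7).

By Eq. (3), the additional condition is equivalent to $\phi Y=\varrho$. If a cosmological constant may be moved between $U$ and $\varrho$, it becomes $\phi Y-\varrho=\text{const}$. Were this true for two values of $\beta$, then $hY$ would be constant, contrary to the initial data of $h$. The condition thus selects at most one model from the interval.

### 4.2 Model Testing on the Power Law

**Theorem 1.** *Let $2/7\le\Omega_{m0}\le1/3$ and $0<\alpha\le0.02$, with dust as the only source. Every $\beta$ with $11\alpha<\beta<3/11-2\alpha$ gives a model that reproduces Eq. (1) exactly and is viable for all $z\ge0$. At most one of these models obeys the additional condition.*

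*Proof.* Put $\Omega=\Omega_{m0}x^3/E_\Lambda^2$ and $e=xE'/E=\frac32\Omega-\alpha>0.4$. Eq. (4) reads

$$\mathcal L\phi\equiv x^2\phi''+(2+e)x\phi'-2e\phi=-3\Omega x^{2\alpha}.$$

*Lower inequality.* The function $\phi_-=x^{2\alpha}(1+3\alpha-3\alpha x^{-3})$ is increasing, with $\phi_-(1)=1$ and $\phi_-'(1)=11\alpha$. Since $\mathcal Lx^p=[p(p+1)+e(p-2)]x^p$,

$$\frac{\mathcal L\phi_-+3\Omega x^{2\alpha}}{\alpha x^{2\alpha}}=(1+3\alpha)(4+2\alpha)-3\Omega(2-3\alpha)-\frac3{x^3}\left[6-5\alpha+2\alpha^2-\left(\tfrac{15}2-3\alpha\right)\Omega\right].$$

For $\alpha\le0.02$, the right side is at most

$$4.3-5.8\,\Omega-\mu\,\frac{1-\Omega}{\Omega}\,(5.9-7.5\,\Omega),\qquad \mu=\frac{3\Omega_{m0}}{1-\Omega_{m0}}\in[1.2,1.5].$$

This expression is affine in $\mu$. At the two endpoints, multiplying it by $-\Omega$ gives

$$14.8\,\Omega^2-20.38\,\Omega+7.08\qquad\text{and}\qquad17.05\,\Omega^2-24.4\,\Omega+8.85.$$

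Both have negative discriminant, so the expression is negative.

Consequently $\chi=\phi_\beta-\phi_-$ obeys $(x^2E\chi')'>2xE'\chi$, with $\chi(1)=0$ and $\chi'(1)>0$. As long as $\chi'>0$, the quantity $x^2E\chi'$ increases. Hence $\chi'$ never vanishes, and $\phi_\beta'>0$.

*Upper inequality.* The curvature is

$$r=x^{-2\alpha}\left[(\tfrac12+\alpha)\Omega_{m0}x^3+(2+\alpha)(1-\Omega_{m0})\right].$$

Therefore $b\equiv xr'/r=3\Theta-2\alpha$, where

$$\Theta=\frac{(1+2\alpha)\Omega}{(1+2\alpha)\Omega+(4+2\alpha)(1-\Omega)}\ge\frac{\Omega}{4-3\Omega}.$$

It follows that

$$b\ge\tfrac3{11}-2\alpha>0.23,\qquad 4b+6\alpha\ge2e,\qquad xb'=(b+2\alpha)(3-b-2\alpha).$$

The variable $y=x\phi_\beta'/\phi_\beta$ starts below $b$ and satisfies $xy'<2e-(1+e)y-y^2$. At any point where $y=b$,

$$x(b-y)'>(4-4\alpha+e)b+6\alpha-4\alpha^2-2e\ge(e-4\alpha)b-4\alpha^2>0.$$

Thus $b-y$ cannot decrease to zero, and Eq. (7) holds. The last assertion was shown in Sec. 4.1. ∎

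These models have the same $\mathcal H(z)$, and hence the same fit to the binned data, as the power law. Their scalar field, however, varies appreciably. The next section shows that this is unavoidable.

## 5. The Extremal Model

### 5.1 Model Description

The normalisation of Sec. 3.3 is used from now on. For $s>1$ define

$$d_s(x)=\frac m{4s}(s-x)^2(s^2+2sx+3x^2)\quad(x\le s),\qquad d_s(x)=0\quad(x\ge s),$$

$$E_s^2=Y_s=Y_\Lambda-d_s(1)+d_s(x),\qquad \epsilon_s=\int_1^s\frac{d_s}{E_s^3}\,dx.\tag{8}$$

For $x\ge s$ this is $\Lambda$CDM with a reduced cosmological constant. For $x\le s$,

$$Y_s=1+\left(\Omega_r+\frac{3m}{4s}\right)(x^4-1),\tag{9}$$

and the Ricci scalar is constant. This is the vacuum metamorphosis history with a cosmological constant and transition redshift $s-1$.

As $s$ grows, $d_s$ increases and the right side of Eq. (9) decreases. So $\epsilon_s$ is strictly increasing. Moreover,

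$$\frac{I_s}{E_s^3(s)}\le\epsilon_s\le I_s,\qquad I_s=\int_1^sd_s\,dx=\frac{m(s-1)^3(3s^2+4s+3)}{20s}.\tag{10}$$

The range considered is $ms^5\le13$. For $m=0.3$ it includes $s=2$, where Simpson's rule gives $\epsilon_s\simeq0.13$. In this range,

$$x^2d_s(x)<2/3.\tag{11}$$

Indeed, with $\sigma=x/s$ one has $x^2d_s=\frac14ms^5\sigma^2(1-4\sigma^3+3\sigma^4)$. The polynomial in $\sigma$ has derivative $2\sigma(1-\sigma)(1+\sigma+\sigma^2-9\sigma^3)$. Its maximum on $[0,1]$ thus lies between $0.60$ and $0.61$, and is at most $0.61^2\times0.5248<1/5$. Eq. (11) follows, and it also gives $\epsilon_s<2/3$.

### 5.2 A sum rule for the scalar field

Eqs. (3) imply

$$\left(\frac{x\phi}E\right)'=\frac{F-\varrho}{E^3},\qquad\left(\frac xE\right)'=\frac{r-Y}{E^3}.$$

Fix $x_1\in(1,X]$, and let the subscript 1 denote values there. Define

$$B(x)=F-F_1-\phi_1(r-r_1)=\int_x^{x_1}(\phi_1-\phi)\,r'\,d\tilde x.$$

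The Friedmann equation at $x_1$ gives $F-\phi_1r=B+\varrho_1-Y_1(\phi_1-x_1\phi_1')$. Integrating $[x(\phi-\phi_1)/E]'$ from $1$ to $x_1$ then yields the exact identity

$$\phi_1-\phi(1)=\int_1^{x_1}\frac{B+x_1Y_1\phi_1'+\varrho_1-\varrho-\phi_1(Y_1-Y)}{E^3}\,dx.\tag{12}$$

For an admissible solution, $B\ge0$, $\phi_1'\ge0$ and $\varrho_1-\varrho\ge\varrho_0(x_1)-\varrho_0$. Hence

$$\phi_1(1+N)\ge\phi(1)+K,\tag{13}$$

where

$$K=\int_1^{x_1}\frac{\varrho_0(x_1)-\varrho_0}{E^3}\,dx,\qquad N=\int_1^{x_1}\frac{Y_1-Y}{E^3}\,dx.$$

The right side of Eq. (13) is positive, so $1+N>0$. Using $\phi_1\le1$ gives $\epsilon\ge K-N$, that is,

$$\boxed{\;\epsilon\ \ge\ \int_1^{x_1}\frac{\delta(x_1)-\delta(x)}{E^3(x)}\,dx\;}\tag{14}$$

The Lagrangian has disappeared from this inequality: its right side is fixed by the expansion history and the matter content.

### 5.3 The lower envelope

**Theorem 2.** *Let $s>1$, $ms^5\le13$ and $X\ge s$. Every admissible solution with $\epsilon\le\epsilon_s$ satisfies*

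$$\mathcal H(z)\ \ge\ H_0\,\frac{E_s(z)}{E_\Lambda(z)}\qquad\text{for all }1\le x\le X.\tag{15}$$

*The bound is optimal at all redshifts simultaneously: some sequence of such solutions, containing only dust and radiation, has $E\to E_s$ uniformly.*

*Proof of the bound.* The definition of $r$ gives

$$r'=-\tfrac12x^4\,(Y'/x^3)',\qquad (Y/x^4)'=-2r/x^5.\tag{16}$$

Thus $Y$ is a concave function of $x^4$, and $Y\le x^4$.

Suppose that $\Delta=Y-Y_s$ is negative somewhere, and let $x_1$ minimise it on $[1,X]$. By Eq. (9), $\Delta$ is concave in $x^4$ on $[1,s]$, and $\Delta(1)=0$. One may therefore take $x_1\ge s$. Eq. (14) becomes

$$\epsilon\ge\int_1^{x_1}\frac{d_s(x)+\Delta(x)-\Delta(x_1)}{E^3}\,dx.\tag{17}$$

The integrand is non-negative on $[s,x_1]$. On $[1,s]$ it is at least $d_s/E_s^3$, as the following two cases show.

- Where $\Delta\le0$, the numerator is at least $d_s$ and $E\le E_s$.
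- Where $\Delta>0$, the numerator exceeds $d_s+\Delta$. Put $\nu=E/E_s$, so that $1<\nu\le x^2$ and $\Delta=Y_s(\nu^2-1)$. The inequality $(d_s+\Delta)/E^3\ge d_s/E_s^3$ is equivalent to
$$d_s\le Y_s\,\frac{\nu+1}{\nu^2+\nu+1}.$$
Since $Y_s\ge1$, the right side is at least $2/(3\nu)\ge2/(3x^2)$. The inequality therefore follows from Eq. (11).

At $x=1$ the comparison is strict, because $\Delta(x_1)<0$. By continuity, Eq. (17) gives $\epsilon>\epsilon_s$, a contradiction.

*Proof of optimality.* Take $\varrho=\varrho_0$. The following property is needed:

(P) If $0\le Y'\le\varrho_0'$, the solution of Eq. (4) with $\phi(X)=1$ and $\phi'(X)>0$ has $\phi'>0$ on $[1,X]$.

Indeed, the right side of Eq. (4) is non-positive while $\phi\le1$. So $x^2E\phi'$ stays positive as $x$ decreases, which in turn keeps $\phi\le1$.

Define smooth histories by

$$Y_n(1)=1,\qquad Y_n'=x^3\left[4\Omega_r+3m\,(x^n+s^n)^{-1/n}\right].$$

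They satisfy $0<Y_n'<\varrho_0'$ and $r(1)>0$. By Eq. (16) they also have $r'>0$. They converge to $Y_s$ in $C^1[1,X]$.

Let $\phi_n$ solve Eq. (4) with $\phi_n(X)=1$ and $\phi_n'(X)=1/n$. By (P), $\phi_n'>0$. By continuous dependence on coefficients and data, $\phi_n$ converges uniformly to the solution associated with $Y_s$ that equals $1$ on $[s,X]$.

For this limit, apply Eq. (12) with $x_1=s$. One has $\phi_1=1$ and $\phi_1'=0$, and $B=0$ because $r$ is constant on $[1,s]$. Hence $1-\phi(1)=\epsilon_s<2/3$.

For large $n$, the $\phi_n$ are thus positive. By Sec. 3.2 they define admissible solutions, with $\epsilon\to\epsilon_s$. To ensure $\epsilon\le\epsilon_s$, perform the construction for $s'<s$ and then let $s'\to s$. ∎

Since the luminosity distance is $x\int_1^xd\tilde x/H$, the same history gives the optimal upper bound on that distance at every redshift.

Eq. (15) also implies $\delta\le d_s(1)$, with equality for the extremal history at $x\ge s$. As $s\to1$, $d_s(1)\simeq\frac32m(s-1)^2$ and $\epsilon_s\simeq\frac12m(s-1)^3$. Therefore

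$$\delta\le\tfrac32(4m)^{1/3}\epsilon^{2/3}\,[1+o(1)],\qquad 1-\frac{\mathcal H}{H_0}\le\tfrac34(4m)^{1/3}\epsilon^{2/3}\,[1+o(1)].\tag{18}$$

No bound linear in $\epsilon$ can hold. Sec. 6.2 shows that the constants in Eq. (18) remain optimal under the stronger requirement $u^2>0$.

### 5.4 Model Testing on the Supernovae Trend and the Hubble Tension

**Screened models.** The thin-shell condition for the Galaxy is usually expressed as $\epsilon\lesssim10^{-6}$ (Hu and Sawicki 2007; Wang et al. 2012). Its cosmological use is discussed critically by Takahashi and Yokoyama (2015), and it is taken here as an external input.

For $m=0.3$, $\Omega_r\le10^{-3}$ and $s=1.02$, Eqs. (8) and (10) give $\epsilon_s>1.1\times10^{-6}$ and $d_s(1)<1.8\times10^{-4}$. Hence

$$\epsilon\le10^{-6}\quad\Longrightarrow\quad\mathcal H(z)>(1-10^{-4})\,H_0$$

at every redshift, in either normalisation. By comparison, Eq. (1) with $\alpha=0.01$ decreases by $0.7\%$ at $z=1$.

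**The power law.** Take $\alpha=0.01$, $m=0.3$, $\Omega_r=0$ and $x_1=2$ in Eq. (14). The integrand decreases with $x$. At $x=1.25$, $1.5$ and $1.75$ it exceeds $0.0253$, $0.0128$ and $0.0048$. The lower Riemann sum gives $\epsilon>0.0107$.

If instead the matter parameter $0.3$ is defined with $\phi=1$ today, Eq. (13) gives $\epsilon\ge(K-N)/(1+K)$. Here $K\le0.3\int_1^2(8-x^3)\,dx=1.275$, so $\epsilon>4\times10^{-3}$.

**The Hubble tension.** Consider a reference $\Lambda$CDM model with Hubble constant $H_0^{\rm ref}$. Suppose an admissible solution has the same physical dust and radiation densities and the same comoving distance to last scattering. The two Hubble rates must then coincide at some redshift, and there $\delta=1-(H_0^{\rm ref}/H_0)^2$.

Take $H_0^{\rm ref}=67.4$ km s$^{-1}$ Mpc$^{-1}$ with matter parameter $0.315$ (Planck Collaboration 2020), and $H_0=73.0$ km s$^{-1}$ Mpc$^{-1}$ (Riess et al. 2022). Then $m=0.2685$ and $\delta>0.147$. For $s=1.63$ one finds $d_s(1)<0.146$ and, by Eq. (10), $\epsilon_s>0.015$. Theorem 2 therefore requires $\epsilon>0.015$, whatever the Lagrangian.

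## 6. The Running Allowed by a Heavy Scalar Field

### 6.1 The bound

**Theorem 3.** *Consider an admissible solution with $\varrho=\varrho_0$, $X\ge3/2$ and present deceleration parameter $q_0\le0$. Suppose that $u^2\ge M^2$ for $z\le1/2$, with $M\ge13$ in units of $H_0$. Then, on the whole of $[1,X]$,*

$$\delta\le\frac{6m}{(1-\epsilon)(M-1)^2}\left(1-\frac{2\pi}{M-1}\right)^{-7/4}.\tag{19}$$

*Proof.* Since $r\ge r(1)=1-q_0\ge1$, Eqs. (3) give

$$\phi Y\ge\varrho+\bar U=\phi(1)-\phi'(1)+Y_\Lambda-1+\int_1^xr\phi'\,d\tilde x\ \ge\ \phi-\phi'(1)+Y_\Lambda-1.$$

Dividing by $\phi$ and using $\phi(1)\le\phi\le1$,

$$\delta\le\phi'(1)/\phi(1).\tag{20}$$

It remains to bound $\phi'(1)$. The trace equation (2) reads

$$\ddot\phi+3H\dot\phi+\tfrac13(\phi U_\phi-2U)=mx^3.$$

Differentiate it in time and set $w=-x^{-3/2}\dot\phi\ge0$. This gives

$$\ddot w+\left(u^2+\tfrac32\dot H-\tfrac94H^2\right)w=3mHx^{3/2}.\tag{21}$$

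The condition $R\ge0$ implies $\dot H\ge-2H^2$ and $H\le x^2$.

Let $\omega=M-1$, and let $\tau$ be the look-back time. Since $dx/d\tau\le x^3$, for $0\le\tau\le\pi/\omega$ one has

$$x\le x_M\equiv(1-2\pi/\omega)^{-1/2}<1.45.$$

On this interval the bracket in Eq. (21) is at least $M^2-\frac{21}4x_M^4>M^2-24>\omega^2$. Therefore

$$\frac{d^2w}{d\tau^2}+\omega^2w\le3m\,x_M^{7/2}.$$

Multiplying by $\sin\omega\tau$ and integrating over the interval gives

$$w(0)+w(\pi/\omega)\le6m\,x_M^{7/2}/\omega^2.$$

Finally, $w(0)=\phi'(1)$ and $w(\pi/\omega)\ge0$. Eq. (20) then yields Eq. (19). ∎

Montani and Valletta (2026) bounded the present slope of $\phi$ by inserting the $\Lambda$CDM values of the deceleration and jerk parameters. Theorem 3 needs neither value, and it controls the running at all redshifts. For their estimate $M^2>10^5H_0^2$, and $\Omega_{m0}=0.3$, it gives $\delta<2\times10^{-5}$.

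### 6.2 Optimality of the constants

Let $g(\xi)\ge0$ be smooth, non-increasing and compactly supported on $[0,\infty)$, with $g_{\xi\xi}<3m$. For small $\eta>0$, take $\varrho=\varrho_0$ and

$$Y=Y_\Lambda-\eta^2\,[g(0)-g(\xi)],\qquad \xi=(x-1)/\eta.$$

Then $0<Y'\le\varrho_0'$, $r>0$ and $2r'=3mx^2-g_{\xi\xi}+O(\eta)>0$. If the reference $\Lambda$CDM model accelerates today, so does this history.

The solution of Eq. (4) with $\phi(X)=1$ and $\phi'(X)=0$ equals $1$ outside the support of $g$. Inside it, write $\phi=1-\eta^3\Psi$ and $x^2E\phi'=\eta^2P$. Eq. (4) becomes

$$\Psi_\xi=-\frac P{x^2E},\qquad P_\xi=\frac xE\left(g_\xi-\eta^2Y'\Psi\right),$$

on a fixed interval of $\xi$ where $x$ and $E$ are $1+O(\eta)$. Consequently,

$$\phi'=\eta^2[g+O(\eta)],\qquad \epsilon=\eta^3\left[\int_0^\infty g\,d\xi+O(\eta)\right],\qquad \max\delta=\eta^2g(0).\tag{22}$$

A sufficiently small positive value of $\phi'(X)$ preserves these estimates and, by (P), makes $\phi'>0$. The solution is then admissible. It is also viable by Eq. (5), since $\phi'=O(\eta^2)$ while $r'$ is bounded away from zero.

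Two profiles are now used, with $0<\theta<1$. Each is smoothed by convolution with a narrow, even, unimodal kernel, which preserves the differential inequalities.

- Take $g=\frac32m\theta(1-\xi)^2$ for $\xi\le1$, and zero beyond. Eq. (22) gives $\max\delta/\epsilon^{2/3}\to\frac32(4m\theta)^{1/3}$.
- Take $g=3m\theta(1+\cos\xi)$ for $|\xi|\le\pi$, and zero elsewhere. Then $g_{\xi\xi}+g\le3m\theta$, so
$$2\phi r'-(\eta^{-2}+2r)\phi'\ge3m(1-\theta)+O(\eta)>0.$$
By Eq. (5), $u^2\ge M^2$ with $M=1/\eta$. At the same time $\max\delta=6m\theta/M^2$ and $\epsilon\to0$.

The smoothing changes these coefficients by arbitrarily little, and $\theta$ may approach $1$. The maximum of $\delta$ is reached where $Y_\Lambda=1+O(\eta)$. Thus Eq. (18) is optimal among viable models. Likewise, for large $M$ and small $\epsilon$, the largest fractional decrease of $\mathcal H$ is asymptotically $3mH_0^2/M^2$.

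## 7. Conclusions

The additional condition on the Friedmann equation is not required for a finite, positive scalar mass. The necessary and sufficient requirement is Eq. (7). For the fitted power law it is met by a continuum of models containing only dust.

The amplitude of the running is limited instead by the variation and the mass of the scalar field. For a given variation, the exact limit is the vacuum metamorphosis history. The reported trend requires $\epsilon>4\times10^{-3}$, and raising $H_0$ from $67.4$ to $73.0$ km s$^{-1}$ Mpc$^{-1}$ at fixed distance to last scattering requires $\epsilon>0.015$. Both values exceed the usual screening limit by more than three orders of magnitude.

The bounds assume spatial flatness and non-negative, monotonic curvature. They do not cover oscillating solutions or phantom fluids. The envelope applies to every admissible solution in the stated range of $\epsilon$, and is exactly optimal in the class $f_R>0$, $f_{RR}>0$. In the smaller class $u^2>0$, its optimality has been proved only to leading order in $\epsilon$.
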